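\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand\I{\mathcal{I}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Q{\mathbb{Q}}
\newcommand\T{\mathbb{T}}
\renewcommand\P{\mathbb{P}}
\newcommand\res{{\upharpoonright}}
\newcommand\IU{\mathrm{IU}}
\newcommand\GIU{\mathrm{GIU}}
\newcommand\GIS{\mathrm{GIS}}
\newcommand\GIC{\mathrm{GIC}}
\newcommand\RP{\mathrm{RP}}
\DeclareMathOperator{\ot}{ot}

\title{Presaturated Towers on Guessing Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

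\begin{document}
\maketitle

\begin{abstract}
    We answer three questions of Cox and Viale on towers of ideals with critical point $\omega_2$. Under Martin's Maximum, no presaturated tower concentrates on internally unbounded models, whether or not they are guessing. Relative to an almost huge cardinal, a presaturated tower can concentrate on internally club guessing models. From the same hypothesis, the Reflection Principle at $\omega_2$ is consistent with a presaturated tower on internally stationary guessing models.
\end{abstract}

\section{Introduction}

This paper answers three questions of Cox and Viale about how guessing models interact with generic ultrapowers and forcing axioms.

A tower of ideals of inaccessible height $\delta$ gives rise to a generic elementary embedding $j:V\to M$. The most useful towers are the presaturated ones, for which $M$ is closed under ${<}\delta$-sequences in the generic extension. The kind of model on which a tower concentrates controls how $V$ sits inside $M$. For instance, on internally unbounded models we get a covering property for countable sets, and on guessing models we get the $\omega_1$-approximation property.

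Guessing models are plentiful under the Proper Forcing Axiom (PFA) by a theorem of Viale and Weiss \cite{vw}, so one might hope to build presaturated towers on them. But forcing axioms can also make towers behave badly. Foreman and Magidor \cite{fm} discovered this for internally approachable models under Martin's Maximum (MM). For guessing models, the following was known. Here $\GIC\subseteq\GIS\subseteq\GIU$ are the classes of $\omega_1$-guessing models of size $\omega_1$ which are internally club, internally stationary, and internally unbounded, respectively.

\begin{theorem}[Cox, Viale \cite{cv}]
\label{cv thm}
    The Reflection Principle $\RP([\omega_2]^\omega)$ implies that no presaturated tower concentrates on $\GIC$. MM implies that no presaturated tower concentrates on $\GIS$.
\end{theorem}

They also showed that MM is consistent with a precipitous tower on $\GIC$, so presaturation is essential here. They then asked how sharp the theorem is in its other respects.\footnote{These are Questions 31, 32, and 33 of \cite{cv}, in the numbering of the arXiv version.}

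\begin{question}[Cox, Viale]
\label{cv question}
    \leavevmode
    \begin{enumerate}
        \item \label{q rp} Is $\RP([\omega_2]^\omega)$ consistent with a presaturated tower concentrating on $\GIS$?
        \item \label{q gic} Is ZFC consistent with a presaturated tower concentrating on $\GIC$?
        \item \label{q mm} Is MM consistent with a presaturated tower concentrating on $\GIU$?
    \end{enumerate}
\end{question}

The answer to part \ref{q mm} is no. In fact, guessing plays no part in the obstruction:

\begin{theorem}
\label{intro mm}
    (MM) No presaturated tower concentrates on internally unbounded models of size $\omega_1$.
\end{theorem}

The answers to parts \ref{q rp} and \ref{q gic} are yes, and the towers we obtain even satisfy a chain condition:

\begin{theorem}
\label{intro con}
    Suppose $\kappa$ is almost huge with target $\delta$. Each of the following holds in some forcing extension in which $\kappa=\omega_2$.
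    \begin{enumerate}[(I)]
        \item There is a $\delta$-c.c.\ tower of height $\delta$ concentrating on $\GIS$, and $\RP([\lambda]^\omega)$ holds for every regular $\lambda\in[\omega_2,\delta)$.
        \item There is a $\delta$-c.c.\ tower of height $\delta$ concentrating on $\GIC$.
    \end{enumerate}
\end{theorem}

So in the first half of Theorem \ref{cv thm}, we can neither drop the hypothesis nor enlarge $\GIC$ to $\GIS$, while in the second half we can enlarge $\GIS$ to all internally unbounded models.

Theorem \ref{intro mm} comes from bounding the second uniform indiscernible of the generic ultrapower. This strategy is due to Foreman and Magidor \cite{fm}, and the idea that countable covering is enough for such a bound is Woodin's \cite[\S 3.1]{woodin}. The posets for Theorem \ref{intro con} are variants of Mitchell's collapse \cite{mitchell}, with the club shooting that Krueger \cite{krueger} used to separate internally club from internally approachable models. For (II) we shoot every club through the countable sets of one fixed ground model. The resulting quotient forcing is not proper, and the main point is that it still has the approximation property.

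\section{Background}
\subsection{Guessing Models}

\begin{definition}
    Let $\lambda\geq\omega_2$ be regular and let $X\prec H_\lambda$ with $|X|=\omega_1\subseteq X$. Let $\bar X$ be the transitive collapse of $X$.
    \begin{enumerate}
        \item $X$ is internally unbounded if $X\cap[X]^\omega$ is $\subseteq$-cofinal in $[X]^\omega$. We write $\IU$ for the class of such $X$.
        \item $X$ is internally stationary if $X\cap[X]^\omega$ is stationary in $[X]^\omega$.
        \item $X$ is internally club if $X\cap[X]^\omega$ contains a club in $[X]^\omega$.
        \item $X$ is $\omega_1$-guessing if whenever $b\subseteq a\in\bar X$ and $b\cap z\in\bar X$ for every countable $z\in\bar X$, we have $b\in\bar X$.\footnote{That is, $\bar X$ has the $\omega_1$-approximation property of Hamkins \cite{hamkins}.}
    \end{enumerate}
\end{definition}

Each of the first three properties holds of $X$ if and only if it holds with $\bar X$ in place of $X$.

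\begin{definition}
    For regular $\lambda\geq\omega_2$, $\RP([\lambda]^\omega)$ says that for every stationary $S\subseteq[\lambda]^\omega$ there is $Y\subseteq\lambda$ such that $|Y|=\omega_1\subseteq Y$, $\ot(Y)$ has cofinality $\omega_1$, and $S\cap[Y]^\omega$ is stationary in $[Y]^\omega$.
\end{definition}

\subsection{Towers of Ideals}

When a tower of height $\delta$ is under discussion, $\lambda$ and $\lambda'$ range over the regular cardinals in $[\omega_2,\delta)$.

\begin{definition}
    Let $\delta$ be inaccessible. A tower of height $\delta$ is a sequence $\I=\langle I_\lambda\rangle_\lambda$ such that $I_\lambda$ is a proper, normal, fine ideal on $P(H_\lambda)$, and for $\lambda<\lambda'$ and $A\subseteq P(H_\lambda)$,
    \begin{align*}
        A\in I_\lambda \iff A^{\lambda'}\in I_{\lambda'}, \quad\text{where } A^{\lambda'}=\{X\subseteq H_{\lambda'}:X\cap H_\lambda\in A\}.
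    \end{align*}
    $\I$ concentrates on a class $Z$ if $\{X\prec H_\lambda:X\in Z\}$ is in the filter dual to $I_\lambda$ for all sufficiently large $\lambda$.
\end{definition}

The poset $\P_\I$ consists of the pairs $(\lambda,A)$ with $A\subseteq P(H_\lambda)$ and $A\notin I_\lambda$. Two conditions are compared by lifting them to a common level and using inclusion modulo the ideal there. Note $|\P_\I|=\delta$. We call $\I$ \emph{presaturated} if $\P_\I$ preserves the regularity of $\delta$, and \emph{$\delta$-c.c.}\ if $\P_\I$ is. So a $\delta$-c.c.\ tower is presaturated.

\begin{fact}
\label{ultrapower}
    Suppose $\I$ is presaturated, $G$ is $\P_\I$-generic, and $j:V\to M$ is the generic ultrapower. Then $M$ is wellfounded and closed under ${<}\delta$-sequences in $V[G]$. For each $\lambda$ we have $j[H_\lambda^V]\in M$, and $j[H^V_\lambda]\in j(A)$ whenever $(\lambda,A)\in G$.\footnote{See \cite{foreman} or \cite{cv}.}
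\end{fact}

\begin{remark}
\label{crit}
    Suppose in addition $\I$ concentrates on $\IU$. Then for large $\lambda$, $M$ satisfies that $j[H_\lambda^V]$ has size $j(\omega_1)$ and contains $j(\omega_1)$ as a subset. Hence $j(\omega_1)=\omega_1$ and $j(\omega_2)>\omega_2$. By the closure of $M$, the models $V$, $M$, and $V[G]$ have the same $\omega_1$.
\end{remark}

\subsection{Sharps}

Let $u_2=\sup\{(\omega_1^+)^{L[x]}:x\in\R\}$, where $\omega_1$ is computed in $V$. Clearly $u_2\leq\omega_2$. When every real has a sharp, $u_2$ is the second uniform indiscernible and equals $\boldsymbol{\delta}^1_2$.

\begin{theorem}[Woodin {\cite[\S 3.1]{woodin}}]
\label{woodin thm}
    If the nonstationary ideal on $\omega_1$ is saturated and $P(\omega_1)^\#$ exists, then $u_2=\omega_2$.
\end{theorem}

\begin{remark}
\label{mm facts}
    MM implies that every set has a sharp and $u_2=\omega_2$. Indeed, suppose $A$ is a set of ordinals with no sharp. By Jensen's covering lemma, $L[A]$ computes $\mu^+$ correctly for singular $\mu>\sup A$, so $\square_\mu$ holds. This contradicts PFA \cite{todorcevic}. MM also implies the nonstationary ideal on $\omega_1$ is saturated \cite{fms}, so Theorem \ref{woodin thm} applies.
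\end{remark}

\begin{fact}
\label{silver}
    Suppose $A$ is an unbounded subset of $\delta$ and $A^\#$ exists. Let $\langle\iota_\xi:\xi\in On\rangle$ enumerate the Silver indiscernibles of $(L[A],\in,A)$ above $\delta$.\footnote{This is the relativization to $A$ of Chapter 18 of \cite{jech}.}
    \begin{enumerate}
        \item \label{indisc} The $\iota_\xi$ are cardinals of $L[A]$, and are indiscernible for formulas with parameters in $\delta$.
        \item \label{remarkable} Suppose $t$ is a Skolem term, $\vec\alpha\in\delta^{<\omega}$, $\vec\iota$ is an increasing tuple of indiscernibles, and $t(\vec\alpha,\vec\iota)$ is an ordinal below $\iota_\xi$. Then this value is unchanged if the entries of $\vec\iota$ which are $\geq\iota_\xi$ are replaced by any other increasing tuple of indiscernibles $\geq\iota_\xi$.
    \end{enumerate}
\end{fact}

\section{Result under Martin's Maximum}

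\begin{theorem}
\label{u2 thm}
    Suppose there is a presaturated tower of height $\delta$ concentrating on $\IU$, and every subset of $\delta$ has a sharp. Then $u_2<\omega_2$.
\end{theorem}
\begin{proof}
    Let $\I$ be the tower, $G$ a $\P_\I$-generic filter, and $j:V\to M$ the generic ultrapower. By Remark \ref{crit}, ``countable'' and ``$\omega_1$'' are unambiguous.

    \begin{claim}
    \label{covering}
        Every countable $z\subseteq\delta$ in $V[G]$ is contained in a countable set in $V$.
    \end{claim}
    \begin{proof}
        Since $\delta$ is regular in $V[G]$, we can pick $\lambda$ such that $z\subseteq\lambda$ and $j[H_\lambda^V]$ is internally unbounded in $M$. Its transitive collapse is $H_\lambda^V$. Since $z\in M$, some countable element of $H_\lambda^V$ contains $z$.
    \end{proof}

    \begin{claim}
    \label{bounding}
        For every real $x\in V[G]$ there is a real $y\in V$ such that $(\omega_1^+)^{L[x]}<(\omega_1^+)^{L[y]}$.
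    \end{claim}
    \begin{proof}
        Replace $\P_\I$ by an isomorphic poset $\P$ with underlying set $\delta$, and regard $G$ as a subset of $\delta$. Let $\dot x$ be a name for $x\subseteq\omega$, and let $F=\{(n,p):p\Vdash\check n\in\dot x\}$. Fix an unbounded $A\subseteq\delta$ in $V$ which codes $\P$ and $F$ by G\"odel pairing. We use the notation of Fact \ref{silver}. For $Z\subseteq\delta$, let $N(Z)$ be the Skolem hull of $Z\cup\{\iota_\xi:\xi\in On\}$ in $(L[A],\in,A)$, and let
        \begin{align*}
            \nu(Z)=\ot(N(Z)\cap\iota_{\omega_1+1}).
        \end{align*}
        Then $\nu(Z)>\omega_1$, and $Z\subseteq Z'$ implies $\nu(Z)\leq\nu(Z')$.

        If $t(\vec\alpha,\vec\iota)$ is an element or a subset of $\delta$, then by Fact \ref{silver}(\ref{indisc}) it does not depend on $\vec\iota$. So by closing under countably many functions in $V[G]$, we find a countable $Z\subseteq\delta$ such that for all Skolem terms $t$ and all $\vec\alpha\in Z^{<\omega}$,
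        \begin{enumerate}[(a)]
            \item if $t(\vec\alpha,\vec\iota)\in\delta$, then $t(\vec\alpha,\vec\iota)\in Z$,
            \item if $t(\vec\alpha,\vec\iota)$ is a dense subset of $\P$, then it meets $G\cap Z$, and
            \item for each $n\in x$ there is $p\in G\cap Z$ with $(n,p)\in F$.
        \end{enumerate}
        Let $\pi:N(Z)\to\bar N$ be the transitive collapse. Then $\bar N$ is an inner model of ZFC, and $\pi(\delta)=\ot(Z)<\omega_1$ by (a). The set $\bar G=\pi[G\cap Z]$ is upward closed and pairwise compatible in $\pi(\P)$, and by (b) it meets every dense set in $\bar N$. So $\bar G$ is generic over $\bar N$. By (c), $x=\{n:(\exists p\in\bar G)\,(n,p)\in\pi(F)\}$, so $L[x]\subseteq\bar N[\bar G]$. Now $\nu(Z)=\pi(\iota_{\omega_1+1})$ is a cardinal of $\bar N$ above $\pi(\delta)$. It is therefore a cardinal of $\bar N[\bar G]$, and hence of $L[x]$. Thus
        \begin{align*}
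            (\omega_1^+)^{L[x]}\leq\nu(Z).
        \end{align*}

        By Claim \ref{covering}, there is a countable $Z'\in V$ with $Z\subseteq Z'\subseteq\delta$. In $V$, enumerate $Z'$ as $\langle\alpha_n:n<\omega\rangle$ and let $y$ be a real coding the theory of
        \begin{align*}
            (L[A],\in,A,\alpha_0,\alpha_1,\dots,\iota_0,\iota_1,\dots).
        \end{align*}
        By Fact \ref{silver}(\ref{remarkable}), each element of $N(Z')\cap\iota_{\omega_1+1}$ is the value of a term in finitely many $\alpha_n$ and finitely many $\iota_\xi$ with $\xi<\omega_1+\omega$. Whether such a term denotes an ordinal below $\iota_{\omega_1+1}$, and how the values of two such terms compare, can be read off from $y$ and the order of the indices. So $L[y]$ contains a prewellorder of length $\nu(Z')$ on a subset of $\omega\times[\omega_1+\omega]^{<\omega}$. We conclude $\nu(Z)\leq\nu(Z')<(\omega_1^+)^{L[y]}$.
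    \end{proof}

    By Claim \ref{bounding} and Remark \ref{crit},
    \begin{align*}
        j(u_2)=u_2^M\leq u_2^V\leq\omega_2^V<j(\omega_2).
    \end{align*}
    So $u_2<\omega_2$ by elementarity.
\end{proof}

Theorem \ref{intro mm} follows by combining Theorem \ref{u2 thm} with Remark \ref{mm facts}.

\section{Results from an Almost Huge Cardinal}

We prove the two parts of Theorem \ref{intro con} together, referring to them as Case I and Case II. The same poset will serve both as the collapse of $\kappa$ and as the quotient which produces the generic embedding, so we first study it in a general setting.

Suppose $W\subseteq V$ is an inner model of ZFC such that $W\cap[\beta]^\omega$ is stationary in $[\beta]^\omega$ for every $\beta\geq\omega_1$. We allow $W=V$. Let $\omega_1\leq\gamma<\alpha$ with $\alpha$ inaccessible. For $\gamma\leq\beta\leq\alpha$, let $\C(\gamma,\beta)$ be the Cohen poset of finite partial functions from $[\gamma,\beta)$ to $2$, and write $\C=\C(\gamma,\alpha)$.

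\begin{definition}
    For $\beta\geq\omega_1$, a $\beta$-chain is a continuous, weakly $\subseteq$-increasing sequence of countable subsets of $\beta$ whose length is $0$ or a countable successor ordinal. In Case II we also require that each entry belong to $W$.\footnote{The sequence itself need not belong to $W$.}
\end{definition}

\begin{definition}
    Let $\T$ be the set of functions $q$ on $[\gamma,\alpha)$ such that each $q(\beta)$ is a nice $\C(\gamma,\beta+\omega)$-name for a $\beta$-chain, and $q(\beta)$ is the empty name for all but countably many $\beta$. The poset $\Q(\gamma,\alpha)$ is $\C\times\T$, where $(p',q')\leq(p,q)$ iff $p'\supseteq p$ and for all $\beta\in[\gamma,\alpha)$,
    \begin{align*}
        p'\res(\beta+\omega)\Vdash\text{``}q'(\beta)\text{ end-extends }q(\beta).\text{''}
    \end{align*}
    We write $q'\leq_\T q$ for $(\emptyset,q')\leq(\emptyset,q)$.
\end{definition}

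Let $\Q=\Q(\gamma,\alpha)$. Since $\C$ is c.c.c., each condition is coded by a countable subset of $\alpha$. Any two conditions which agree on the intersection of their supports are compatible, so the $\Delta$-system lemma shows $\Q$ is $\alpha$-c.c.

\begin{remark}
\label{generic chain}
    For $\zeta<\beta$, any $\beta$-chain can be extended by one entry so that its last entry contains $\zeta$. Hence for each $\beta\in[\gamma,\alpha)$, $\Q$ adds a continuous chain with union $\beta$, all of whose initial segments of successor length are $\beta$-chains. We show below that $\omega_1$ is preserved, so this chain has length $\omega_1$ and its infinite entries form a club in $[\beta]^\omega$. In particular, $\Q$ forces $\alpha=\omega_2$.
\end{remark}

Fix a large regular $\theta$. Call a countable $N\prec H_\theta$ \emph{good} if $\gamma,\alpha,\Q\in N$ and, in Case II, $N\cap\alpha\in W$. By our assumption on $W$, there are stationarily many good $N$.

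\begin{lemma}
\label{fusion}
    Suppose $N$ is good and $q\in\T\cap N$. There is $q^*\leq_\T q$ such that for every $E\in N$ which is $\leq_\T$-dense below $q$, there is $q'\in E\cap N$ with $q^*\leq_\T q'$.
\end{lemma}
\begin{proof}
    Choose a $\leq_\T$-descending sequence $\langle q_n:n<\omega\rangle$ of elements of $N$, starting with $q$ and meeting every such $E$. Fix $\beta\in N\cap[\gamma,\alpha)$. By the c.c.c., the entries of each $q_n(\beta)$ are forced to be subsets of $N$. For $\zeta\in N\cap\beta$, it is $\leq_\T$-dense to have $\zeta$ forced into the last entry at coordinate $\beta$. So it is forced that $\bigcup_n q_n(\beta)$ is a continuous chain whose entries have union $N\cap\beta$. Let $q^*(\beta)$ name this chain with $N\cap\beta$ appended. This is a name for a $\beta$-chain, since in Case II we have $N\cap\beta\in W$. For $\beta\notin N$, let $q^*(\beta)$ be empty.
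\end{proof}

\begin{lemma}
\label{proper}
    Suppose $H$ is $\Q$-generic and $h$ is its projection to $\C$. Then every $\omega$-sequence of ordinals in $V[H]$ belongs to $V[h]$, so $\omega_1$ is preserved. If we are in Case I, or if $W=V$, then $\Q$ is proper.
\end{lemma}
\begin{proof}
    Let $N$ be good, let $(p,q)\in\Q\cap N$, and take $q^*$ from Lemma \ref{fusion}. We claim that for each dense open $D\subseteq\Q$ in $N$,
    \begin{align*}
        D^*=\{s\in\C:(s,q^*)\text{ extends an element of }D\cap N\}
    \end{align*}
    is dense in $\C$.

    Given $s\in\C$, let $r=s\res N$, which belongs to $N$. Let $E$ be the set of $q'\in\T$ such that $(r',q')\in D$ for some $r'\supseteq r$. To see $E$ is $\leq_\T$-dense, take $q_0\in\T$ and find $(r',q_1)\leq(r,q_0)$ in $D$. Let $q'(\beta)$ name $q_1(\beta)$ if $r'\res(\beta+\omega)$ is in the generic, and $q_0(\beta)$ otherwise. Then $q'\leq_\T q_0$ and $(r',q')\leq(r',q_1)$, so $q'\in E$. Thus there is $(r',q')\in D\cap N$ with $r'\supseteq r$ and $q^*\leq_\T q'$. Since the domain of $r'$ is contained in $N$, $r'\cup s$ is a condition, and it lies in $D^*$.

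    It follows that $(p,q^*)$ is $(N,\Q)$-generic. In Case I, or if $W=V$, club many $N$ are good, so $\Q$ is proper. In general, suppose $\dot f\in N$ names an $\omega$-sequence of ordinals. For each $n$ there are densely many $s$ such that $(s,q^*)$ decides $\dot f(n)$. So $(p,q^*)$ forces that $\dot f$ is computed from $h$ over $V$.
\end{proof}

The next lemma is the source of guessing models. For Mitchell's original poset, results of this kind are well known (see \cite{mitchell approx}). In Case II the order $\leq_\T$ need not be countably closed, but Lemma \ref{fusion} is an adequate substitute.

\begin{lemma}
\label{approximation}
    Suppose $H$ is $\Q$-generic, $b\in V[H]$ is a set of ordinals, and $b\cap z\in V$ for every countable $z\in V$. Then $b\in V$.
\end{lemma}
\begin{proof}
    Suppose $(p,q)$ forces that $\dot b$ is a counterexample contained in the ordinal $\mu$. For $r\supseteq p$ in $\C$, let $E_r$ be the set of $q'\leq_\T q$ for which there are $r_0,r_1\supseteq r$ and $\zeta<\mu$ such that $(r_0,q')$ and $(r_1,q')$ decide ``$\zeta\in\dot b$'' in opposite ways.

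    \begin{claim}
    \label{splitting}
        $E_r$ is $\leq_\T$-dense below $q$.
    \end{claim}
    \begin{proof}
        Let $\bar q\leq_\T q$. Pick $s_0,s_1\supseteq r$ which disagree at some coordinate in $[\gamma,\gamma+\omega)$. Since $(s_0,\bar q)$ forces $\dot b\notin V$, it fails to decide ``$\zeta\in\dot b$'' for some $\zeta<\mu$. Take $(r_1,q_1)\leq(s_1,\bar q)$ deciding this statement, and then $(r_0,q_0)\leq(s_0,\bar q)$ deciding it the other way.

        For every $\beta\geq\gamma$, the conditions $r_0\res(\beta+\omega)$ and $r_1\res(\beta+\omega)$ are incompatible. So we may let $q'(\beta)$ name $q_k(\beta)$ if $r_k\res(\beta+\omega)$ is in the generic, for $k<2$, and $\bar q(\beta)$ if neither is. Then $q'\leq_\T\bar q$ and $(r_k,q')\leq(r_k,q_k)$ for $k<2$. So $q'\in E_r$.
    \end{proof}

    Take a good $N$ containing $p$, $q$, $\mu$, and $\dot b$, and let $q^*$ be as in Lemma \ref{fusion}. Since $\dot b\cap N$ is forced to be in $V$, some $(p^+,q^+)\leq(p,q^*)$ decides its value. Let $r=p^+\res N$. Then $r\supseteq p$ and $E_r\in N$. By Claim \ref{splitting}, there is $q'\in E_r\cap N$ with $q^*\leq_\T q'$, and we may choose the witnesses $r_0,r_1,\zeta$ in $N$. For $k<2$, the pair $(r_k\cup p^+,q^+)$ is a condition extending both $(p^+,q^+)$ and $(r_k,q')$. So $(p^+,q^+)$ does not decide ``$\zeta\in\dot b$,'' although $\zeta\in N$. This is a contradiction.
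\end{proof}

Now let $W$ be a model of ZFC in which $\kappa$ is almost huge with target $\delta$. That is, there is an elementary $i:W\to\bar M$, definable in $W$, with critical point $\kappa$, such that $i(\kappa)=\delta$ and $\bar M$ is closed under ${<}\delta$-sequences in $W$. Then $\delta$ is inaccessible in $W$, and $W$ and $\bar M$ have the same sets of rank below $\delta$. For $\alpha\in\{\kappa,\delta\}$, let $\P_\alpha$ be $\Q(\omega_1,\alpha)$ as computed in $W$. Then $i$ fixes $\P_\kappa$ pointwise and $i(\P_\kappa)=\P_\delta$.\footnote{Here we identify each $q\in\T$ with its restriction to its support.}

Let $G$ be $\P_\kappa$-generic over $W$ and let $V=W[G]$. This will be the model for Theorem \ref{intro con}. In $V$, $\kappa=\omega_2$ and $\delta$ is inaccessible. By Lemma \ref{proper} in $W$, $\P_\kappa$ is proper, so each $W\cap[\beta]^\omega$ is stationary in $V$. The preceding lemmas therefore apply in $V$ to
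\begin{align*}
    \Q=\Q(\kappa,\delta)^V.
\end{align*}

\begin{lemma}
\label{factor}
    In $W$, $\P_\delta$ densely embeds into $\P_\kappa*\dot\Q$ by a map extending the identity on $\P_\kappa$.
\end{lemma}
\begin{proof}
    Let $g$ be the Cohen part of $G$. For $\beta\geq\kappa$ we have $\C(\omega_1,\beta+\omega)\cong\C(\omega_1,\kappa)\times\C(\kappa,\beta+\omega)$. So a $\C(\omega_1,\beta+\omega)$-name $\tau$ yields a $\C(\kappa,\beta+\omega)$-name $\tau/g$ in $W[g]$ by partial evaluation. Send $(p,q)\in\P_\delta$ to
    \begin{align*}
        \Big((p\res\kappa,\,q\res\kappa),\ \big(p\res[\kappa,\delta),\,\langle q(\beta)/\dot g:\kappa\leq\beta<\delta\rangle\big)\Big).
    \end{align*}
    A condition of $\P_\kappa$ forces a statement about $W[\dot g]$ exactly when its Cohen part does. So this map preserves and reflects the order.

    For density, note that a condition of $\Q$ is coded by a countable set of ordinals, and so belongs to $W[g]$ by Lemma \ref{proper}. Thus any condition of $\P_\kappa*\dot\Q$ has an extension whose second coordinate is $(\check r,\dot q)$, where $\dot q$ is a $\C(\omega_1,\kappa)$-name for an element of $\T$. By the c.c.c., the support of $\dot q$ is forced to lie in some countable $d\in W$. Reading $\dot q(\beta)$ as a $\C(\omega_1,\beta+\omega)$-name for each $\beta\in d$, we see that this extension is equivalent to a condition in the range of our map.
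\end{proof}

Let $H$ be $\Q$-generic over $V$. By Lemma \ref{factor}, $i$ lifts in $V[H]$ to
\begin{align*}
    j:V\to M=\bar M[G][H].
\end{align*}
The models $V$, $M$, and $V[H]$ have the same $\omega_1$ by Lemma \ref{proper}.

\begin{lemma}
\label{seed}
    Let $\lambda\in[\kappa,\delta)$ be regular in $V$ and let $X=j[H_\lambda^V]$. Then $X\in M$. In Case I, $M\models X\in\GIS$. In Case II, $M\models X\in\GIC$.
\end{lemma}
\begin{proof}
    Fix a bijection $e:\mu\to H_\lambda^V$ in $V$, where $\kappa\leq\mu<\delta$. Since $i\res\mu\in\bar M$, the function $j\circ e=j(e)\circ(i\res\mu)$ belongs to $M$. Hence $M$ contains its range $X$, the transitive collapse $H_\lambda^V$ of $X$, and $e$ itself. Clearly $\omega_1\subseteq X\prec j(H_\lambda^V)$. Let $\langle z_\xi:\xi<\omega_1\rangle\in M$ be the chain which $H$ adds at coordinate $\mu$, as in Remark \ref{generic chain}. It shows $|X|=\omega_1$ in $M$.

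    Suppose $b\in M$, $b\subseteq a\in H_\lambda^V$, and $b\cap z\in H_\lambda^V$ for every countable $z\in H_\lambda^V$. Every countable subset of $H_\lambda^V$ in $V$ is an element of $H_\lambda^V$, so Lemma \ref{approximation} applies to $e^{-1}[b]$. Thus $b\in V$, and so $b\in H_\lambda^V$. This shows $X$ is $\omega_1$-guessing in $M$.

    In Case I, $\Q$ is proper. So the countable elements of $H_\lambda^V$ form a stationary subset of $[H_\lambda^V]^\omega$ in $V[H]$, and therefore in $M$.

    In Case II, each $z_\xi$ is in $W\subseteq V$, so $e[z_\xi]\in H_\lambda^V$. Then $\langle e[z_\xi]:\xi<\omega_1\rangle$ witnesses in $M$ that $X$ is internally club.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro con}]
    Work in $V$, and let $\dot j$ be the canonical $\Q$-name for the lifted embedding. For regular $\lambda\in[\omega_2,\delta)$ and $A\subseteq P(H_\lambda)$, let $\|A\|_\lambda$ be the Boolean value of ``$\dot j[H_\lambda^V]\in\dot j(\check A)$'' in the completion of $\Q$. Define
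    \begin{align*}
        I_\lambda=\{A\subseteq P(H_\lambda):\|A\|_\lambda=0\}.
    \end{align*}
    This is a proper, fine ideal. It is normal because if $j[H_\lambda^V]$ lies in the image of the diagonal union of $\langle A_a:a\in H_\lambda^V\rangle$, then it lies in $j(A_a)$ for some $a$. For $\lambda<\lambda'$ we have $j[H^V_{\lambda'}]\cap j(H^V_\lambda)=j[H^V_\lambda]$, so $\|A^{\lambda'}\|_{\lambda'}=\|A\|_\lambda$. Thus $\I=\langle I_\lambda\rangle_\lambda$ is a tower of height $\delta$. By Lemma \ref{seed}, it concentrates on $\GIS$ in Case I and on $\GIC$ in Case II.

    Suppose $(\lambda,A)$ and $(\lambda',B)$ are incompatible in $\P_\I$, with $\lambda\leq\lambda'$. Then $A^{\lambda'}\cap B\in I_{\lambda'}$, so $\|A\|_\lambda\wedge\|B\|_{\lambda'}=0$. An antichain in $\P_\I$ therefore gives an antichain of the same size in the completion of $\Q$. Since $\Q$ is $\delta$-c.c., so is $\I$.

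    It remains to check $\RP([\lambda]^\omega)$ in Case I. Let $S\subseteq[\lambda]^\omega$ be stationary, let $H$ and $j:V\to M$ be as above, and let $Y=j[\lambda]$. Since $\Q$ is proper, in $V[H]$ the set $S$ is stationary and $\lambda$ has uncountable cofinality. So in $M$ we have $|Y|=\omega_1\subseteq Y$, and $\ot(Y)=\lambda$ has cofinality $\omega_1$. For $z\in S$ we have $j(z)=j[z]$, so $j(S)\cap[Y]^\omega$ contains $\{j[z]:z\in S\}$. It is thus stationary in $[Y]^\omega$ in $V[H]$, and hence in $M$. By elementarity, $S$ reflects in $V$ as required.
\end{proof}

Our towers are derived from an almost huge embedding. Cox and Viale also ask whether examples of this kind can be stationary towers, and raise a related question about definable precipitous towers on $\GIS$. We do not settle these. Nor do we know whether MM can be weakened to PFA in our answer to Question \ref{cv question}(\ref{q mm}), since our proof relies on $u_2=\omega_2$.

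\begin{question}
    Is PFA consistent with a presaturated tower concentrating on $\GIS$?
\end{question}

\end{document}
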